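\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title[Lefschetz submanifolds without a calibration]{Lefschetz submanifolds of codimension one foliations without a calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez Torres proved that a codimension one foliation calibrated by a closed 2-form contains a leafwise symplectic 3-dimensional submanifold whose intersection with every leaf is connected. These intersections are also known to carry the fundamental groups of the leaves. For an arbitrary codimension one symplectic foliation of a closed oriented manifold of dimension at least seven, we determine exactly which homology classes contain such a submanifold. The leafwise form need not have a closed extension, and the foliation need not be taut. In dimension five the same criterion holds for immersions and fails for embeddings. We also solve the corresponding problem for foliations with no symplectic form.
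\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

Codimension one foliations are best understood on 3-manifolds. In higher dimensions one would therefore like to find a 3-dimensional submanifold on which the whole transverse geometry can be seen.

Throughout the paper $M$ is a closed, connected, oriented manifold of dimension $m$, and $\cF$ is a smooth co-oriented codimension one foliation of $M$. Leaves carry their manifold topology, and homology has integer coefficients.

\begin{definition}\label{def:lef}
A closed oriented submanifold $W^3\subset M$ is a \emph{Lefschetz submanifold} if it is transverse to $\cF$ and, for every leaf $F$, the surface $W\cap F$ is non-empty and connected and $\pi_1(W\cap F)\to\pi_1(F)$ is onto. Lefschetz maps and Lefschetz immersions $f\colon W^3\to M$ are defined in the same way, using $f^{-1}(F)\to F$.
\end{definition}

A Lefschetz submanifold has the same leaf space and the same holonomy pseudogroup as $(M,\cF)$ \cite{MT,MPP}.

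A \emph{symplectic foliation} $(M^{2n+1},\cF,\omega)$ is a foliation with a smooth leafwise 2-form $\omega$ which is symplectic on each leaf; equivalently, it is a regular Poisson structure of corank one. Its leaves are oriented by $\omega^n$. An oriented 3-manifold immersed transversely to $\cF$ is \emph{leafwise symplectic} if $\omega$ is a positive area form on its leaves. The foliation is \emph{2-calibrated} if $\omega$ is the restriction of a closed 2-form on $M$ \cite{IM}. This forces $\cF$ to be \emph{taut}, that is, every leaf meets a closed transversal.

The main theorem of Mart\'inez Torres \cite{MT} provides, in any 2-calibrated foliation, a leafwise symplectic $W^3$ which meets each leaf in a connected surface. Mart\'inez Torres, del Pino and Presas \cite{MPP} then proved the full leafwise hyperplane theorem for Donaldson divisors, so that $W^3$ is a Lefschetz submanifold. Both papers use approximately holomorphic geometry \cite{Do,IM}. This needs the closed 2-form, and it yields classes dual to large multiples of $[\omega]^{n-1}$.

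On the topological side, Meigniez \cite{Me} showed that any taut foliation contains a transverse 3-manifold with the same leaf space, by repeatedly passing to hypersurfaces; Bertelson and Meigniez \cite{BM} gave another proof. No symplectic condition is obtained there, and the homology class cannot be prescribed. For non-taut dynamics, \cite[Theorem B]{Me} characterizes the pseudogroups realized on abstract compact 3-manifolds, provided that transverse boundary is allowed.

\subsection{Statement of results}

We give necessary and sufficient conditions, class by class, with no hypothesis on the foliation. A \emph{barrier leaf} is a leaf which meets no closed transversal. Such a leaf $L$ is compact, so a class $w\in H_3(M)$ has an intersection $w\cap L\in H_2(L)$.

\begin{definition}\label{def:classes}
Let $w\in H_3(M)$.
\begin{enumerate}
\item The class $w$ is \emph{toral} if for every barrier leaf $L$ the class $w\cap L$ is represented by a map $\T^2\to L$ which is onto on fundamental groups.
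\item On a symplectic foliation, $w$ is \emph{positive} if its real Poincar\'e dual contains a closed $(2n-2)$-form $\eta$ such that $\eta\wedge\omega>0$ on the leaves.
\end{enumerate}
\end{definition}

On a taut foliation every class is toral. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $(M^{2n+1},\cF,\omega)$ be a symplectic foliation and let $w\in H_3(M)$. If $n\geq3$, then $w$ is represented by a leafwise symplectic Lefschetz submanifold if and only if it is toral and positive.

If $n=2$, the same holds with immersions in place of submanifolds.
\end{theorem}

For taut foliations this identifies the exact hypothesis under which the conclusion of \cite{MT} holds.

\begin{corollary}\label{cor:taut}
For a taut symplectic foliation $(M^{2n+1},\cF,\omega)$, $n\geq 3$, the following are equivalent:
\begin{enumerate}
\item Some closed leafwise symplectic submanifold $W^3$ meets every leaf.
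\item There is a leafwise symplectic Lefschetz submanifold.
\item There is a closed $(2n-2)$-form $\eta$ on $M$ with $\eta\wedge\omega>0$ on the leaves.
\end{enumerate}
If $\cF$ has no non-zero invariant transverse measure, then every class in $H_3(M)$ is represented by a leafwise symplectic Lefschetz submanifold.
\end{corollary}

The 2-calibrated case is $\eta=\omega^{n-1}$. Theorem \ref{thm:main} is stronger even there: it realizes all positive classes, and no multiple has to be taken. Condition (3) also holds on foliations which admit no 2-calibration at all (example \ref{ex:nocal}).

The restriction on the dimension cannot be removed.

\begin{proposition}\label{pro:five}
There is a taut symplectic foliation of $\T^5$ which has a positive class, but no non-empty closed leafwise symplectic submanifold of dimension three.
\end{proposition}

Thus the embeddings which \cite{MT} provides in dimension five depend on more than positivity, and we do not recover them. Nor do we claim that our submanifolds are zero sets of approximately holomorphic sections.

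The topological half of theorem \ref{thm:main} holds for all foliations.

\begin{theorem}\label{thm:top}
Suppose that $m\geq6$, or that $m=5$ and $\cF$ is taut. A class $w\in H_3(M)$ is represented by a Lefschetz submanifold if and only if it is toral.
\end{theorem}

Theorem \ref{thm:main} is a foliated counterpart of a theorem of T.-J.~Li \cite{Li}: a class of positive area in a symplectic $2n$-manifold contains a connected symplectic surface, embedded if $n\geq3$ and immersed if $n=2$. The necessity of positivity is close to the results of Frejlich and M\u{a}rcu\c{t} \cite{FM} on the homology classes of Poisson transversals. Our proof of theorem \ref{thm:top} builds on Meigniez's idea \cite{Me} of cancelling two distant singularities by a surgery along a transverse path. We perform this surgery on a submanifold in a given homology class, keeping track of the fundamental groups of the leaves and staying away from the barrier leaves. The symplectic step combines Sullivan's duality argument \cite{Su} with a twisting in the manner of Nash \cite{Na} and Gromov \cite{Gr}.

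Section \ref{sec:def} treats barrier leaves, invariant measures and examples, and proves proposition \ref{pro:five}. Sections \ref{sec:surgery} and \ref{sec:twist} introduce the surgery and the twisting. Section \ref{sec:proofs} contains the proofs of the theorems and some open questions.

\section{Definitions and basic results}\label{sec:def}

On any oriented manifold with a co-oriented foliation, a positive transverse vector followed by a positive basis of the leaf is a positive basis. We refer to \cite{CC} for elementary foliation theory.

\subsection{Barrier leaves}

A concatenation of leafwise paths and at least one positive transversal can be perturbed, with fixed ends, into a positive transversal. Hence a barrier leaf meets each transverse arc at most once, and so it is compact. The leaves which meet closed transversals fill an open set, so the union $B$ of the barrier leaves is compact. The next lemma is a form of classical results of Haefliger \cite{Ha} and Novikov \cite{No}.

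\begin{lemma}\label{lem:slabs}
There are finitely many barrier leaves $L_j$ with disjoint product neighborhoods $L_j\times J_j$, whose interval fibers are transverse to $\cF$, and compact intervals $I_j\subset\operatorname{int}J_j$, possibly points, such that:
\begin{enumerate}
\item Each $P_j=L_j\times I_j$ contains $L_j$, is saturated and is bounded by barrier leaves. The union $P$ of the $P_j$ contains $B$.
\item In each component $U$ of $M\setminus P$ there is a positive transversal from any point to any other.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a flow transverse to $\cF$. For a barrier leaf $L$ it gives an open embedding $L\times\R\to M$. Let $L'$ be a barrier leaf passing close enough to $L$. Following $L'$ through a finite cover of $L$ by flow boxes we obtain local graphs over $L$. They agree on overlaps, since $L'$ meets each orbit at most once. So $L'$ is a graph over $L$.

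Call two barrier leaves equivalent if they meet the same orbits. We have shown that the classes are open in $B$. Thus they are compact and finite in number. The leaves in one class are disjoint graphs over one of them, $L_j$. Let $P_j$ be the region between the lowest and the highest. Every leaf in $P_j$ covers $L_j$, so a barrier leaf in $P_j$ is a graph and belongs to the class. If two of the $P_j$ met, one would contain a boundary leaf of the other; hence they are disjoint. Reparametrizing the fibers gives (1).

On $U$, lying on a common immersed closed transversal is an equivalence relation with open classes, so it has a single class. A closed transversal which meets $U$ stays in $U$, because it misses $B$. This gives (2).
\end{proof}

\begin{remark}
Torality is an algebraic condition. The kernel of $H_2(L)\to H_2(\pi_1L)$ consists of spherical classes, which can be added to a map of the torus. So $w$ is toral exactly when, for each barrier leaf $L$, the group $\pi_1L$ is a quotient of $\Z^2$ and $w\cap L$ maps to a generator of the cyclic group $H_2(\pi_1L)=\Lambda^2\pi_1L$.
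\end{remark}

\subsection{Invariant measures and positive classes}

Let $\mu$ be a holonomy invariant transverse measure, non-negative and finite on compact transversals. Integration along the leaves and then against $\mu$ defines a functional $C_\mu$ on leafwise forms of top degree. By \cite[Theorem I.13]{Su}, on a closed manifold the $C_\mu$ are exactly the functionals which are non-negative on non-negative forms and vanish on leafwise exact forms. We write $d_\cF$ for the leafwise differential.

\begin{lemma}[Sullivan]\label{lem:HB}
A leafwise form $\alpha$ of top degree satisfies $\alpha+d_\cF\beta>0$ for some smooth $\beta$ if and only if $C_\mu(\alpha)>0$ for all $\mu\neq0$.
\end{lemma}

\begin{proof}
Necessity is clear. If the affine space $\alpha+\operatorname{im}d_\cF$ misses the $C^0$-open cone of positive forms, the Hahn--Banach theorem gives a non-zero functional which is non-negative on the cone, zero on $\operatorname{im}d_\cF$ and non-positive on $\alpha$. It is one of the $C_\mu$.
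\end{proof}

\begin{lemma}\label{lem:pos}
Let $(M^{2n+1},\cF,\omega)$, $n\geq2$, be a symplectic foliation, and let $\eta$ be a closed form Poincar\'e dual to $w\in H_3(M)$.
\begin{enumerate}
\item The number $C_\mu(\eta\wedge\omega)$ does not depend on the choice of $\eta$. The class $w$ is positive if and only if this number is positive for all $\mu\neq0$.
\item If $w$ is represented by a map $f\colon W^3\to M$ transverse to $\cF$, then $C_{f^*\mu}(f^*\omega)=C_\mu(\eta\wedge\omega)$.
\item If $w$ is represented by a leafwise symplectic immersion which meets every leaf, then $w$ is positive.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Adding $d\gamma$ to $\eta$ adds $d_\cF(\gamma\wedge\omega)$ to $\eta\wedge\omega$. Every leafwise $(2n-1)$-form is the product of a 1-form with $\omega^{n-1}$, so it can be written as $\gamma\wedge\omega$ with $\gamma$ a form on $M$. Now apply lemma \ref{lem:HB}.

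(2) A small perturbation of $f$ along the leaves changes neither $f^*\cF$ nor $f^*\mu$, and it changes $f^*\omega$ by a leafwise exact form. We first treat the case of an immersion. Let $\pi\colon\nu\to W$ be its normal bundle. The leafwise exponential map is a local diffeomorphism $e$ from a neighborhood of the zero section to $M$, and $e^*\cF=\pi^*f^*\cF$. We may take $\eta=e_*\tau$, where $\tau$ is a Thom form supported in that neighborhood. The form $e^*\omega-\pi^*f^*\omega$ is leafwise exact, by radial contraction. Therefore
\[
C_\mu(\eta\wedge\omega)=C_{e^*\mu}(\tau\wedge e^*\omega)=C_{e^*\mu}(\tau\wedge\pi^*f^*\omega)=C_{f^*\mu}(f^*\omega).
\]
Only the closedness of $\omega$ along the leaves was used. A general $f$ lifts to an embedding in $M\times S^8$ in the class $w\times[\mathrm{pt}]$. Apply the formula there, to the pullbacks of $\cF$, $\mu$, $\omega$ and to the product of $\eta$ with the unit volume form of $S^8$.

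(3) If $f$ meets every leaf, then $\mu\ne0$ implies $f^*\mu\neq0$. Apply (1) and (2).
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:nocal}
Let $A\in SL(4,\Z)$ have characteristic polynomial $x^4-x+1$. This polynomial is irreducible and not reciprocal, so $A$ fixes no non-zero class in $H^1(\T^4;\R)$ or $H^2(\T^4;\R)$. Foliate the mapping torus of $\mathrm{Id}\times A$ on $\T^2\times\T^4$ by its fibers. The invariant classes of degree two are the multiples of the area class of $\T^2$, and their cubes vanish. So this foliation has no 2-calibration.

Choose a path of constant symplectic forms on $\T^4$ with $\omega_{t+1}=A^*\omega_t$. Then $dx\wedge dy+\omega_t$ is a leafwise symplectic form, and the volume form of $\T^4$ is a form $\eta$ as in corollary \ref{cor:taut}.
\end{example}

\begin{example}\label{ex:reeb}
Let $M=S^3\times X$ be the product of the Reeb foliation with a closed connected symplectic manifold. Its only barrier leaf is $\T^2\times X$. Write $w=k[S^3]+c$ with $c\in H_3(X)$. This class is positive exactly when $k>0$. It is toral exactly when $k=\pm1$ and $X$ is simply connected. So neither condition in theorem \ref{thm:main} implies the other.
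\end{example}

\begin{proof}[Proof of proposition \ref{pro:five}]
Identify $H^2(\T^4;\R)$ with the constant 2-forms. The intersection form has signature $(3,3)$, and forms of positive square are symplectic. Fix $\eta$ with $\eta^2=-1$, proportional to an integral class. The vectors of positive square in $\eta^\perp$ form a connected open set which is invariant under $-1$. Choose a smooth loop $\sigma_t$ in this set passing through $\pm e_1,\dots,\pm e_5$, where the $e_i$ are a basis of $\eta^\perp$. For small $\epsilon>0$ the forms $\omega_t=\sigma_t-\epsilon\eta$ define a symplectic foliation of $\T^4\times S^1$. It has a positive class, because $\eta\cdot\omega_t=\epsilon$.

A non-empty closed leafwise symplectic $W^3$ would cut the fibers in symplectic surfaces, all dual to one class $a=k\eta+b$ with $b\in\eta^\perp$. From $a\cdot\omega_t>0$ we get $|b\cdot e_i|<k\epsilon$ for all $i$. Hence $k>0$ and $|b^2|\leq Ck^2\epsilon^2$, where $C$ depends only on the basis. So $a^2<0$ if $\epsilon$ was chosen small enough. On the other hand $c_1(\T^4,\omega_t)=0$, and there are no symplectic spheres in $\T^4$. By the adjunction formula each component of an embedded symplectic surface has square $2g-2\geq0$. Thus $a^2\geq0$, a contradiction.
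\end{proof}

\section{Surgery along Fences}\label{sec:surgery}

In this section $m\geq5$. We describe how to attach a one-parameter family of tubes to the surfaces $W\cap F$. The use of tubes to simplify the exterior of a single surface is classical; see for instance \cite{BS}.

\subsection{Chords}

A closed oriented submanifold $W^3\subset M$ is \emph{Morse} if the local submersions defining the co-oriented foliation restrict to Morse functions on $W$. Their critical points are the \emph{singular points} of $W$, and the remaining points form $W^\circ$. We call $W$ \emph{conical} if all its singular points have index 1 or 2.

Let $W$ be conical. Remove the singular points from $M$ and replace $W^\circ$ by its normal sphere bundle $S$. The result is a manifold $E$ with boundary $S$, to which $\cF$ lifts as a foliation transverse to $S$. Let $(E_F,S_F)$ be the part lying over a leaf $F$. Since $W\cap F$ has codimension at least two in $F$, the manifold $E_F$ is connected and $\pi_1(E_F)\to\pi_1(F)$ is onto.

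A \emph{path of} $(E_F,S_F)$ is a path in $E_F$ with ends in $S_F$. During a homotopy the ends may move in $S_F$. A path is \emph{inessential} if it is homotopic to a constant, or equivalently if it can be deformed into $S_F$ with fixed ends. A set of paths \emph{generates} if every path is homotopic to a concatenation of its members, their reverses and paths in $S_F$. This depends only on the homotopy classes of the members.

\begin{definition}
We say that $W$ is \emph{full} at $F$ if $S_F\neq\emptyset$ and all paths of $(E_F,S_F)$ are inessential. It is full if it is full at every leaf.
\end{definition}

If $W$ is full at $F$, then $S_F$ is connected, $\pi_1(S_F)\to\pi_1(E_F)$ is onto, and any two paths are homotopic. In particular, \emph{a full submanifold without singular points is a Lefschetz submanifold}.

A \emph{chord} is a smooth path $[-1,1]\to F$ which meets $W$ exactly at its ends, has its ends in $W^\circ$, and is not tangent to $W$ there. Chords correspond to smooth paths of $(E_F,S_F)$ which meet $S_F$ only at their ends, and do so transversely. Using a collar of $S_F$, every path is homotopic to a chord, and homotopic chords are joined by a smooth family of chords.

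A \emph{ladder} is a smooth family of chords $\gamma_t$ such that $\partial_t\gamma_t$ is positively transverse to $\cF$. Paths and homotopies have simply connected domains, so they lift to nearby leaves of $E$, with ends in $S$. In particular every chord is an interior member of a ladder.

\subsection{Fences}

We use coordinates $(x,z,u,t)\in\R\times\C\times\R^{m-4}\times\R$, with the foliation defined and co-oriented by $t$. For $r(t)=1$ or $r(t)=1-t^2$ put
\[
Q=\{u=0,\ x^2=|z|^2+r(t)\},\qquad D=\{z=0,\ u=0,\ |t|\leq1,\ x^2\leq r(t)\}.
\]
In the first case $D$ is a square. In the second it is a disk, whose \emph{poles} $t=-1$ and $t=1$ are singular points of $Q$ of index 2 and 1 respectively. The \emph{sides} of $D$ are the two arcs $x=\pm\sqrt{r(t)}$.

Near a singular point, $W$ is a graph over its tangent space. Straightening the $u$-component and applying the Morse lemma to the $t$-component, we see that a singular point of index 2 or 1 has a foliated chart in which $W$ is the germ of $Q$ at the corresponding pole. We call such a chart, and the ladder formed in it by the slices of $D$, \emph{standard}.

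\begin{definition}
A \emph{fence} is the image of $D$ under a foliated chart, defined near $D$, in which $W$ equals $Q$ and is oriented as the boundary of the 4-manifold $\{u=0,\ x^2\leq|z|^2+r(t)\}$, for one of its orientations. The fence is \emph{square} or \emph{round} according to the shape of $D$. Its \emph{rungs} are the slices on which $t$ is constant.
\end{definition}

\begin{lemma}\label{lem:fence}
Let $W$ be conical.
\begin{enumerate}
\item Finitely many ladders parametrized by $[-1,1]$ can be made into disjoint square fences by an arbitrarily small perturbation, which moves each chord through chords in its leaf.
\item Consider finitely many disjoint pairs of singular points, each joined by a ladder which runs from a point of index 2 to a point of index 1 and is standard near both. A perturbation of the same kind makes these ladders into disjoint round fences.
\end{enumerate}
\end{lemma}

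\begin{proof}
Each ladder defines a smooth map $\phi\colon D\to M$ by $\phi(x,t)=\gamma_t(x/\sqrt{r(t)})$. In case (2) it is given by the standard charts near the poles. We perturb these maps along the leaves, keeping the sides in $W$ and making no change near the poles.

The vanishing of $\partial_x\phi$ imposes $m-1\geq4$ equations on a surface. The pairs of points of our domains which are sent to the same plaque of a flow box form a 3-manifold, on which coincidence imposes $m-1$ equations. The pairs of points of the sides which are sent to the same plaque of $W^\circ$ form a curve, on which coincidence imposes two equations. So generically the maps $\phi$ are embeddings with disjoint images.

Extend $\phi$ slightly beyond $D$. A tubular neighborhood with fibers in the leaves gives a foliated chart $(x,y,t)$, $y\in\R^{m-2}$, in which $\phi$ is the inclusion of $D$ in $\{y=0\}$. We take it to extend the standard charts, up to reflections in $u$. Along the sides, $TW$ projects onto a field $\xi$ of 2-planes in $\R^{m-2}$. The orientations of $W$ and $\partial D$ orient $\xi$. As $m-2\geq3$, the Grassmannian of oriented 2-planes in $\R^{m-2}$ is connected and simply connected. So $\xi$ extends over $D$, and after a change of trivialization we have $y=(z,u)$ and $\xi=\C\times0$. The new chart can still be taken standard near the poles, because standard charts may be composed with reflections in $z$ and in $u$.

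Along either side and away from the poles, $W$ is now a graph $x=X(z,t)$, $u=Y(z,t)$, whereas $Q$ is a graph $x=X_0(z,t)$, $u=0$. The functions $X-X_0$ and $Y$ vanish for $z=0$, and vanish identically near the poles. Let $\chi(x,t)$ be a cut-off function equal to 1 near that side and to 0 near the other. The map
\[
(x,z,u,t)\longmapsto\bigl(x+\chi\,(X-X_0),\ z,\ u+\chi Y,\ t\bigr)
\]
fixes $D$ and has unipotent differential along it. It is therefore a foliated diffeomorphism near $D$, and it takes $Q$ to $W$ near that side. Doing this for both sides gives the chart. The condition on orientations holds by the way $\xi$ was oriented.
\end{proof}

\subsection{The surgery}

Given a fence, fix a small $\epsilon>0$ and a smooth function $\tilde r\leq r$ which is negative on $[-1,1]$ and equals $r$ for $|t|\geq1+\epsilon$. For a square fence we require $\tilde r$ to have exactly two zeros, both simple. For a round fence we require it to be negative everywhere. Let $b\colon[0,\infty)\to[0,1]$ be smooth and non-increasing, equal to 1 near 0 and to 0 on $[\epsilon,\infty)$. \emph{Surgery along the fence} replaces $Q$ by
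\[
\{u=0,\ x^2=G(|z|^2,t)\},\qquad G(s,t)=s+r(t)-b(s)\bigl(r(t)-\tilde r(t)\bigr).
\]
The change takes place in a set which shrinks to $D$ with $\epsilon$.

We have $\partial_sG\geq1$ and $G(0,t)=\tilde r(t)$. Hence the result $W'$ is a conical submanifold, whose singular points in the chart are given by $x=z=0$, $u=0$, $\tilde r(t)=0$. \emph{A square fence creates two singular points, and a round fence removes its two poles.} Moreover $W'$ is oriented and homologous to $W$, since the two differ by the boundary of a compact region of $\{u=0\}$.

To follow the effect on paths we need a local statement. Let $g\colon[0,\infty)\to\R$ be smooth with $g'>0$, and suppose that $0<g(\delta^2)<a^2$. A \emph{box} in a leaf $F$ is an embedded copy of
\[
N=\{|x|\leq a,\ |z|\leq\delta,\ |u|\leq\delta\}
\]
near which $W\cap F$ is the surface $\Sigma_g=\{u=0,\ x^2=g(|z|^2)\}$. Inside the box this is a pair of disks, a cone or an annulus, according as $g(0)$ is positive, zero or negative.

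\begin{lemma}\label{lem:box}
Consider a locally finite family of disjoint boxes in $F$. Let $(E^0,S^0)$ be the part of $(E_F,S_F)$ lying over the complement of their interiors.
\begin{enumerate}
\item Every path of $(E_F,S_F)$ is homotopic to a path of $(E^0,S^0)$.
\item Suppose that $g(0)\geq0$ for every box. Then two paths of $(E^0,S^0)$ which are homotopic in $(E_F,S_F)$ are homotopic in $(E^0,S^0)$. Also, a path in $S_F$ with ends in $S^0$ can be deformed into $S^0$, inside $S_F$ and with fixed ends.
\end{enumerate}
\end{lemma}

\begin{proof}
Define the \emph{core} of a box to be the segment or point $\{z=0,\,u=0,\,x^2\leq g(0)\}$ if $g(0)\geq0$, and the disk $\{x=0,\,u=0,\,g(|z|^2)\leq0\}$ otherwise. On $\Sigma_g$ minus the core both $x$ and $z$ are non-zero, and the vector field
\[
g'(|z|^2)|z|^2\;x\partial_x+x^2\;z\partial_z+u\partial_u
\]
is tangent to $\Sigma_g$. Here $z\partial_z$ and $u\partial_u$ denote the radial fields. Patching with the radial field of $\R^{m-1}$ away from $\Sigma_g$, we obtain on the complement of the core a field $\alpha\,x\partial_x+\beta\,z\partial_z+u\partial_u$ with $\alpha,\beta>0$. It is tangent to $\Sigma_g$, so it lifts to $E_F$.

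Along its orbits the norm increases strictly and the distance to the core does not decrease. Hence every orbit leaves the box, transversely to the faces. Following the orbits, the part of $(E_F,S_F)$ lying over the complement of the cores deformation retracts onto $(E^0,S^0)$.

Since $\dim F\geq4$, a generic chord misses all the cores, which gives (1). In (2) the cores have dimension at most one and meet the surface $W^\circ\cap F$ in isolated points. So generic homotopies of chords and generic paths in $S_F$ miss them as well.
\end{proof}

\begin{proposition}\label{pro:surgery}
Let $W'$ be obtained from $W$ by surgery along finitely many disjoint fences, with $\epsilon$ small. Let $F$ be a leaf with $S_F\neq\emptyset$, and suppose that the rungs of the square fences which lie in $F$ generate. Then $W'$ is full at $F$. In particular, if $W$ is full then so is $W'$.
\end{proposition}

\begin{proof}
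For each fence and each $|t|\leq1+\epsilon$, the values $\delta^2=4\epsilon$ and $a^2=r(t)+5\epsilon$ define a box $N_t$ for both $W$ and $W'$, with $g(s)=s+r(t)$ and $g(s)=G(s,t)$ respectively. The boxes lying in $F$ are disjoint and locally finite, and $W\cap F=W'\cap F$ outside them.

If $r(t)<0$, both functions are negative at $0$, and linear interpolation is an isotopy between the two annuli. After a diffeomorphism of $F$ supported in those boxes, we may assume that nothing has changed in them. Define $(E^0,S^0)$ using the other boxes. It is common to $W$ and $W'$, and $S^0\neq\emptyset$. Part (1) of lemma \ref{lem:box} applies to $W'$, and part (2) applies to $W$.

Replace each rung of a square fence by the homotopic chord $\{u=0,\ z=\delta,\ x^2\leq1+\delta^2\}$ in the boundary of its box. This chord is inessential for $W'$. Indeed $G(0,t)<0$ for $|t|\leq1$, so
\[
\{u=0,\ z\in[0,\delta],\ x^2\leq G(z^2,t)\}
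\]
is a disk bounded by the chord and an arc in $W'$, and otherwise disjoint from $W'$.

Now take any path for $W'$ in $F$ and move it into $(E^0,S^0)$. As a path for $W$, it is homotopic to a concatenation of the above chords, their reverses and paths in $S_F$. By lemma \ref{lem:box}(2) the latter paths can be taken in $S^0$, and the homotopy in $(E^0,S^0)$. So our path is homotopic for $W'$ to a concatenation of inessential paths, and it is inessential.
\end{proof}

\section{Leafwise Twisting}\label{sec:twist}

Let $(M^{2n+1},\cF,\omega)$ be a symplectic foliation with $n\geq2$. Let $f\colon W\to M$ be a map from a closed oriented 3-manifold, transverse to $\cF$. A \emph{leafwise homotopy} of $f$ is a homotopy through transverse maps in which each point moves inside a leaf. It preserves the foliation $f^*\cF$ and the Lefschetz property. In this section $d$ is the leafwise differential on $W$.

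\begin{lemma}\label{lem:twist}
For any leafwise 1-form $\lambda$ on $W$ there are maps $f'$, leafwise homotopic to $f$, such that $f'^*\omega$ is arbitrarily $C^0$-close to $f^*\omega+d\lambda$.
\end{lemma}

\begin{proof}
By the Darboux theorem with a parameter, $M$ is covered by foliated charts with values in $\C^n\times\R$ in which $\omega$ is the standard form $\omega_0(\xi,\zeta)=\langle i\xi,\zeta\rangle$. Here $\langle\,,\rangle$ is the Euclidean product. Cover $W$ by finitely many cubical flow boxes whose closures are sent into such charts.

By a partition of unity, $\lambda$ is a finite sum of terms $b\,dh$, where $b$ has compact support in a flow box and $h$ is one of its two leafwise coordinates. If $\chi$ is a cut-off function equal to 1 on the support of $b$, then
\[
b\,dh=\tfrac14(\chi+b)^2\,dh+\tfrac14(\chi-b)^2\,d(-h).
\]
So it suffices to treat one term $\lambda=\tfrac12a^2\,dh$ by a $C^0$-small homotopy. The terms can then be added one after another, with arbitrarily small errors.

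Let $(h,y,t)$ be the coordinates of the flow box, and let $\varphi$ be the $\C^n$-component of $f$. We only change $\varphi$, so transversality is kept and the homotopy is leafwise. Choose a closed cube $V$ in the flow box whose interior contains the support of $a$. Since $3<2n$, there are arbitrarily small $c\in\C^n$ outside $\varphi_y(V)$. Subtracting from $\varphi$ the function $yc$, cut off outside $V$, we may assume that $\varphi_y\neq0$ on $V$. This is a $C^1$-small change.

The Hermitian complement of $\varphi_y$ is a bundle of rank $n-1\geq1$ over $V$, so it has a unit section $e$. Put $v=ae$ and, for large $k$,
\[
\tilde\varphi=\varphi+k^{-1/2}\exp(ikh)\,v.
\]
Then
\begin{align*}
\omega_0(\tilde\varphi_h,\tilde\varphi_y)={}&\omega_0(\varphi_h,\varphi_y)+k^{1/2}\omega_0\bigl(i\exp(ikh)v,\varphi_y\bigr)\\
&+\omega_0(iv,v_y)+O(k^{-1/2}).
\end{align*}
The second term vanishes by the choice of $e$. The third is $-\langle v,v_y\rangle=-aa_y$. Since $d(\tfrac12a^2dh)=-aa_y\,dh\wedge dy$, the lemma follows.
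\end{proof}

\begin{proposition}\label{pro:symp}
A Lefschetz map $f\colon W\to M$ which represents a positive class is leafwise homotopic to a leafwise symplectic immersion. If $n\geq3$, the immersion can be taken to be an embedding.
\end{proposition}

\begin{proof}
A complete transversal of $f^*\cF$ is also a complete immersed transversal of $\cF$. By the Lefschetz property, each leafwise path in $M$ between two of its points is homotopic in its leaf to the image of a leafwise path in $W$ between them. So the two holonomy pseudogroups coincide, as in \cite{MPP}. In particular every invariant measure of $f^*\cF$ has the form $f^*\mu$.

By lemma \ref{lem:pos}, $f^*\omega$ has positive integral against all the non-zero ones. Lemma \ref{lem:HB} gives $\lambda$ with $f^*\omega+d\lambda>0$, and lemma \ref{lem:twist} gives $f'$ with $f'^*\omega>0$. This map is an immersion on the leaves and is transverse to $\cF$, so it is an immersion.

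The pairs of distinct points of $W$ sent to the same plaque of a flow box form a 5-manifold, on which coincidence imposes $2n$ equations. If $n\geq3$, a generic $C^1$-small perturbation of $f'$ along the leaves is therefore injective.
\end{proof}

\section{Lefschetz Submanifolds in a Given Homology Class}\label{sec:proofs}

\subsection{Proofs of the main results}

\begin{lemma}\label{lem:nec}
The class of a Lefschetz map $f\colon W\to M$ is toral.
\end{lemma}

\begin{proof}
If $L$ is a barrier leaf, then $f^{-1}(L)$ is a compact leaf of $f^*\cF$ which meets no closed transversal. By Goodman's theorem \cite{Go}, such a leaf of a co-oriented foliation of a closed oriented 3-manifold is a torus. It represents $f_*[W]\cap L$, and it is onto on fundamental groups by definition.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:top}]
Necessity is lemma \ref{lem:nec}. Let $w$ be toral, and let $L_j$, $J_j$ and $P$ be as in lemma \ref{lem:slabs}. If $m=5$, then $P$ is empty.

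\medskip
\emph{Stage 1. A representative which is full at the leaves in $P$.}
For $m=5$ let $W$ be the zero set of a generic section of the complex line bundle whose Chern class is dual to $w$.

Let $m\geq6$. By general position $w\cap L_j$ is represented by an embedded torus $T_j\subset L_j$ which is onto on fundamental groups. Oriented bordism agrees with homology in degrees at most three \cite{CF}. So $w$ is represented by a map $f$ from a closed oriented 3-manifold. We take $f$ transverse to the $L_j$ and a product over a thin collar of each. For the same reason there is a bordism $V_j\to L_j$ from $f^{-1}(L_j)$ to $T_j$.

Replace the cylinder over $f^{-1}(L_j)$ by the union of $V_j$, a cylinder over $T_j$, and $-V_j$, mapped to three consecutive parts of the collar. The class is unchanged. An isotopy along the interval fibers stretches the middle part over a neighborhood of $L_j\times J_j$.

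Now make the map generic away from the sets $L_j\times J_j$. For $m\geq7$ it is an embedding. For $m=6$ it is an immersion with transverse double points. We remove each of these inside a ball, replacing two small 3-disks by a neck $S^2\times[0,1]$. The neck can be attached by any element of $O(3)$, so we can respect orientations. We obtain a submanifold $W$ in the class $w$ with
\[
W\cap(L_j\times J_j)=T_j\times J_j.
\]
This part of $W$ is transverse to $\cF$. A leaf $F\subset P_j$ covers $L_j$, and $W\cap F$ is the preimage of $T_j$. Hence $W\cap F$ is connected and its fundamental group maps onto $\pi_1(F)$. Its codimension in $F$ is at least three, so $S_F$ and $E_F$ have the same components and fundamental groups as $W\cap F$ and $F$. Thus $W$ is full at $F$. All later changes are supported in compact subsets of $M\setminus P$.

\medskip
\emph{Stage 2. A conical representative meeting every leaf.}
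After a perturbation $W$ is Morse. The leaves which miss $W^\circ$ fill a compact subset of $M\setminus P$. So they all meet the interiors of finitely many short transverse arcs, disjoint from each other, from $W$ and from $P$. Take a foliated chart $(v,u,t)$, $v\in\R^3$, around each arc, with the arc given by $v=0$, $u=0$, $|t|\leq1$. Add to $W$ the thin null-homologous sphere $\{u=0,\ |v|^2=\epsilon(1-t^2)\}$. Now $W^\circ$ meets every leaf, and the next two changes preserve this.

Near a point of $W^\circ$ there is a foliated chart in which $W=\{u=0,\ t=v_1\}$. We can change the function $v_1$ in a small ball so as to create two critical points, of indices 0 and 1 or of indices 2 and 3. In this way we arrange that each component $U$ of $M\setminus P$ contains as many singular points of index 0 as of index 3.

By lemma \ref{lem:slabs}(2) we can match these points by positive transverse arcs in $U$, each running from a point of index 3 to a point of index 0. As $m\geq5$, we may assume that the arcs are embedded, disjoint, and meet $W$ only at their ends. Each arc is the segment $v=0$, $u=0$, $|t|\leq1$ of a foliated chart in which
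\[
W=\{u=0,\ |v|^2=t^2-1\},
\]
oriented as the boundary of $\{u=0,\ |v|^2\geq t^2-1\}$. To obtain this chart, take Morse charts at the ends, adjust them by reflections in $v$ and in $u$, and join them by a tubular neighborhood with fibers in the leaves.

Replace $t^2-1$ by a positive function which is small for $|t|\leq1+\epsilon$ and equal to $t^2-1$ elsewhere. This removes the two singular points, creates no others and preserves the homology class. So we may assume that $W$ is conical and that $S_F\neq\emptyset$ for every leaf $F$.

\medskip
\emph{Stage 3. A full representative.}
In a standard chart about each singular point, take the boxes $N_t$ used in the proof of proposition \ref{pro:surgery}, for $t$ close to the pole. Their union is a neighborhood of the singular point. By lemma \ref{lem:box}(1) there is therefore a compact set $K\subset E$ such that every path, in every leaf, is homotopic to a path in $K$.

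Fix a Riemannian metric on $E$. Each point of $K$ is joined to $S$ by a leafwise path, and nearby points are joined to $S$ by nearby paths. So these paths can be chosen inside a compact set $K'\supset K$ and of length at most some constant $\ell$. Let $\mathcal C$ be the set of $(2\ell+1)$-Lipschitz leafwise paths $[0,1]\to K'$ with ends in $S$. Cut a path in $K$ into pieces of length at most 1, and join the cutting points to $S$. This shows that, for each leaf $F$, the members of $\mathcal C$ lying in $E_F$ generate.

The set $\mathcal C$ is compact in the uniform topology, by the Arzel\`a--Ascoli theorem. Let $\gamma\in\mathcal C$. Covering it by a chain of flow boxes shows that any member of $\mathcal C$ close to $\gamma$ is homotopic to a lift of $\gamma$ to a nearby leaf. Homotopies of $\gamma$ lift as well. It follows that the inessential members of $\mathcal C$ form an open set, which by stage 1 contains all the members lying over $P$.

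An essential member $\gamma$ is homotopic to a chord in $M\setminus P$. This chord is the middle one of a ladder in $M\setminus P$, and every member of $\mathcal C$ close to $\gamma$ is homotopic to a chord of that ladder. The essential members form a compact set, so finitely many ladders account for all of them.

By lemma \ref{lem:fence}(1) we may take these ladders to be disjoint square fences. Their rungs generate in every leaf. By proposition \ref{pro:surgery}, surgery along them gives a full conical representative of $w$, which we again call $W$.

\medskip
\emph{Stage 4. Removal of the singular points.}
Let $U$ be a component of $M\setminus P$. Then $W\cap U$ is the interior of a compact 3-manifold $W_U$ whose boundary consists of torus leaves. Choose a vector field on $W_U$ which is a gradient near the singular points and is positively transverse to $\cF$ elsewhere. Let $\partial_-W_U$ be the part of the boundary where it points inwards. By the Poincar\'e--Hopf formula, the sum of its indices is
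\[
\chi(W_U)-\chi(\partial_-W_U)=\tfrac12\chi(\partial W_U)-\chi(\partial_-W_U)=0.
\]
So the singular points in $U$ can be grouped in pairs $(p,q)$, with $p$ of index 2 and $q$ of index 1.

We claim that there is a ladder from $p$ to $q$ which is standard near both. Take short standard ladders leaving $p$ and arriving at $q$. By lemma \ref{lem:slabs}(2) there is a positive transversal $c$ in $U$ from the last leaf of the former to the first leaf of the latter. The leaf through $c(s)$ contains a chord, and this chord extends to a ladder in the leaves through $c(s')$, for $s'$ near $s$. By compactness we obtain a finite sequence of ladders from $p$ to $q$, each ending in the leaf where the next begins.

Since $W$ is full, the two chords in such a leaf are homotopic through chords. Extend both ladders slightly and lift the homotopy to nearby leaves. This gives a family of chords $\gamma_{\sigma,t}$, with $\sigma\in[0,1]$ a leafwise parameter and $t$ a transverse one. We can choose it to be the first ladder for $\sigma=0$ and a reparametrization of the second for $\sigma=1$. If $\sigma(t)$ rises quickly from 0 to 1, then $\gamma_{\sigma(t),t}$ is a ladder joining the two. This proves the claim.

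By lemma \ref{lem:fence}(2) the singular points of $W$ are now the poles of disjoint round fences in $M\setminus P$. Surgery along these removes all singular points and preserves the class. By proposition \ref{pro:surgery} the result is full, so it is a Lefschetz submanifold.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
The two conditions are necessary by lemma \ref{lem:nec} and lemma \ref{lem:pos}(3). Let $w$ be toral and positive. If $n\geq3$, theorem \ref{thm:top} represents it by a Lefschetz submanifold, and proposition \ref{pro:symp} makes this submanifold leafwise symplectic.

If $n=2$, pull $\cF$ back to $M\times S^2$. The barrier leaves are the products $L\times S^2$ with $L$ a barrier leaf of $\cF$, so $w\times[\mathrm{pt}]$ is toral. The Lefschetz submanifold given by theorem \ref{thm:top} projects to a Lefschetz map into $M$ in the class $w$. Apply proposition \ref{pro:symp} to this map.
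\end{proof}

\begin{proof}[Proof of corollary \ref{cor:taut}]
Clearly (2) implies (1), and (1) implies (3) by lemma \ref{lem:pos}(3). The inequality in (3) is open in $\eta$ and invariant under positive scaling, so $\eta$ can be taken to have integral class. Then (2) follows from theorem \ref{thm:main}. If there is no non-zero invariant measure, every class is positive by lemma \ref{lem:pos}(1).
\end{proof}

\subsection{Further directions}

Theorem \ref{thm:top} leaves out embeddings in non-taut foliations of 5-manifolds. There a torus in a barrier leaf may be knotted, so stage 1 need not produce a submanifold which is full at that leaf. Tubes cannot be added to repair this, because the genus has to remain one.

For non-taut foliations, asking only for connected intersections is strictly weaker than the Lefschetz property. In example \ref{ex:reeb} the submanifold $S^3\times\{\mathrm{pt}\}$ has connected intersections whatever $\pi_1(X)$ is. We have no criterion for this weaker property outside the taut case.

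Finally, the obstruction in lemma \ref{lem:nec} comes from the Euler characteristic of surfaces. We do not know whether every codimension one foliation of a closed manifold of large dimension contains a transverse 4-dimensional submanifold with the properties in definition \ref{def:lef}. A positive answer would settle, for smooth foliations of closed manifolds, Meigniez's question \cite{Me} of whether every realizable pseudogroup of dimension one is realizable in dimension four.

\end{document}
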